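\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\const}[1]{\mathsf{#1}}
\newcommand*{\tc}[1]{\mathit{#1}}
\newcommand*{\ess}{\operatorname{\mathsf{ess}}}
\newcommand*{\atoms}{\operatorname{\mathsf{set}}}
\newcommand*{\rel}{\operatorname{\mathsf{rel}}}
\newcommand*{\emb}{\mathfrak{e}}
\newcommand*{\img}[2]{#1\langle #2\rangle}
\newcommand*{\RR}{\mathrel{\mathcal{R}}}

\title{Exact and Local Criteria for Quotients of\\ Bounded Natural Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datatypes in Isabelle/HOL may recurse through any bounded natural functor (BNF).
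F\"urer, Lochbihler, Schneider, and Traytel gave sufficient conditions for a total quotient of a BNF to be a BNF again.
In this article, we give conditions that are necessary and sufficient and that also cover partial quotients.
For finitary quotients, they reduce to three independent tests on functions that identify just two atoms.
This reduction answers a question of Gumm, and it fails without finiteness.
We then determine all sets of semigroup laws and of monoid laws for which the quotient of (non-empty) lists is a BNF\@.
In particular, atom-preserving laws with a linear side always yield a BNF, with no confluence hypothesis, and for monoid laws the answer can be read off the syntax.
For arbitrary datatypes modulo finitely many equations, the question is $\Pi^0_2$-complete.
\end{abstract}

\section{Introduction}

A proof assistant can define a datatype that recurses through a type constructor only if it knows enough about that constructor.
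In Isabelle/HOL, the required structure is that of a bounded natural functor (BNF)~\cite{TPB12}.
It consists of a mapper, setters that collect the atoms stored in a value, and a relator that distributes over relation composition.
Lists, for instance, form a BNF with the usual functions $\const{map}$ and $\const{set}$.

Many useful type constructors are quotients.
Finite sets, multisets, and distinct lists all arise by identifying lists.
F\"urer et al.~\cite{FLST22} proved that the quotient of a BNF by an equivalence relation is a BNF if the relation satisfies a condition on wide intersections and a subdistributivity condition (Theorem~\ref{thm:FLST} below).
Their theorem underlies Isabelle's \texttt{lift\_bnf} command for quotients.

Three difficulties remain.
First, the theorem is a sufficient criterion for total quotients only.
A partial quotient must be routed through a subtype, which can fail even when the quotient is a BNF, and a direct treatment was left open.
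Second, subdistributivity quantifies over all pairs of relations.
Third, the suggested way to prove it needs a confluent rewrite relation, which must be designed and verified for each quotient.
We remove the first difficulty for all quotients, the second for finitary quotients, and the third for lists modulo algebraic laws.
We also show that the last two results do not extend to all quotients.

\paragraph{Contributions}
Our results are as follows.
\begin{enumerate}
\item
  We characterize the partial quotients that inherit the BNF structure (Theorem~\ref{thm:exact}).
  It follows that the conditions of F\"urer et al.\ are necessary for total quotients (Corollary~\ref{cor:necessary}).
  This step adapts classical facts about set functors (Section~\ref{sec:related}) and is the basis for the others.
\item
  For finitary quotients, it suffices to test functions between finite types that identify exactly two atoms (Theorem~\ref{thm:local}).
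  None of the three resulting tests can be omitted, and neither can finiteness.
  Two of the tests characterize the varieties whose free-algebra functor weakly preserves kernel pairs, as requested by Gumm~\cite{Gum20} (Corollary~\ref{cor:gumm}).
\item
  We classify all quotients of non-empty lists by semigroup laws, and all quotients of lists by monoid laws, that are BNFs (Theorems~\ref{thm:semigroup} and~\ref{thm:monoid}).
\item
  We prove that inheritance is $\Pi^0_2$-complete for datatypes modulo finitely many equations (Theorem~\ref{thm:pi2}).
  Hence no semi-decidable criterion is both necessary and sufficient.
\end{enumerate}

\begin{exa}\label{ex:intro}
Let $\alpha\;\tc{band}$ be the type of lists modulo the laws $xx\approx x$ and $xyxzx\approx xyzx$, where the variables stand for lists and juxtaposition is concatenation.
The declaration
\[
  \texttt{datatype}\ \tc{tree}=\const{Node}\ (\tc{tree}\ \tc{band})
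\]
requires $\tc{band}$ to be a BNF\@.
By Theorem~\ref{thm:monoid}, it is enough to observe that each law has the same variables on both sides and that $x$ occurs once on one side of the first law and twice on the other.
The same observation settles finite sets, distinct lists, and the free idempotent monoid.
F\"urer et al.\ gave separate confluence proofs for the last two.
The theorem also shows that the single law $xyx\approx xxy$ does not yield a BNF\@.
\end{exa}

\section{Background}

We argue in the standard model of higher-order logic (HOL), where a type is a non-empty set.
To treat type constructors of any arity uniformly, we regard a tuple of types as one type $X$ with several sorts, and we call its elements \emph{atoms}.
Functions preserve sorts, and products and relations are formed sort by sort.
A subset of $X$ is a type if it meets every sort; it is then a retract of $X$.
We write $\img{f}{A}$ for the image of $A$ under $f$, $\pi_1,\pi_2$ for projections, and $\bullet$ for relation composition.

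\subsection{Bounded Natural Functors}

A functor $F$ assigns a set $FX$ to every type $X$ and has a mapper that preserves identities and composition.
We abbreviate $\const{map}_F\,f\,x$ to $f\cdot x$.
A value $x\in FX$ \emph{comes from} a type $A\subseteq X$ if $x=j\cdot x_0$ for the inclusion $j$ and some $x_0\in FA$.
This $x_0$ is unique because $j$ has a left inverse.

A \emph{BNF} is a functor with a setter that assigns a subset $\atoms_F x\subseteq X$ to every $x\in FX$.
The setter determines the relator
\[
  \rel_F R=\{(\pi_1\cdot z,\ \pi_2\cdot z)\mid z\in F(X\times Y),\ \atoms_F z\subseteq R\}
  \qquad(R\subseteq X\times Y),
\]
and the following axioms must hold.
\begin{center}
\begin{tabular}{rl}
\textsc{set\_map} & $\atoms_F(f\cdot x)=\img{f}{\atoms_F x}$\\
\textsc{map\_cong} & $f\cdot x=g\cdot x$ whenever $f$ and $g$ agree on $\atoms_F x$\\
\textsc{set\_bd} & one infinite cardinal bounds the size of all sets $\atoms_F x$\\
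\textsc{rel\_comp} & $\rel_F R\bullet\rel_F S\subseteq\rel_F(R\bullet S)$
\end{tabular}
\end{center}

\subsection{Quotient types}

Let $F$ be a BNF, and let $\sim$ be a non-empty, symmetric, and transitive relation on each $FX$.
The \emph{partial quotient} $QX=FX/{\sim}$ consists of the classes $[x]$ of the values with $x\sim x$.
It is \emph{total} if $\sim$ is reflexive.
We always assume that $x\sim y$ implies $f\cdot x\sim f\cdot y$, since otherwise the mapper cannot be lifted.
Thus $Q$ is a functor with $f\cdot[x]=[f\cdot x]$.
We say that $Q$ \emph{inherits the BNF structure} if some setter makes this functor a BNF\@.

\begin{thm}[{\cite[Theorem~3.19]{FLST22}}]\label{thm:FLST}
A total quotient inherits the BNF structure if it satisfies the following two conditions.
\begin{enumerate}[label=(\roman*)]
\item
  Let $\mathcal{A}$ consist of the subsets of $X$ whose part in each sort is drawn from a given non-empty family for that sort, and let $\bigcap\mathcal{A}$ be a type.
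  If, for every $A\in\mathcal{A}$, the value $x$ is equivalent to one with atoms in $A$, then $x$ is equivalent to a value with atoms in $\bigcap\mathcal{A}$.
\item
  If $R\bullet S$ is a type, then
  $\rel_F R\bullet{\sim}\bullet\rel_F S\subseteq{\sim}\bullet\rel_F(R\bullet S)\bullet{\sim}$.
\end{enumerate}
\end{thm}

\section{Partial Quotients of Bounded Natural Functors}\label{sec:theory}

Fix a partial quotient $Q=F/{\sim}$.
We first identify the only possible setter (Section~\ref{sec:ess}) and derive exact conditions for inheritance (Section~\ref{sec:exact}).
We then localize these conditions (Section~\ref{sec:local}) and examine how far this can go (Section~\ref{sec:limits}).

\subsection{The quotient's setter}\label{sec:ess}

Call an atom $a$ \emph{inessential} in $x\in QX$ if $f\cdot x=g\cdot x$ for all $f,g:X\to Y$ that agree outside $a$.
Let $\ess x$ be the set of the remaining, \emph{essential}, atoms.
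By \textsc{map\_cong} for $F$,
\begin{equation}\label{eq:bound}
  \ess[x]\subseteq\atoms_F x.
\end{equation}
Following~\cite{FLST22}, we add a new atom $\circledast$ to each sort of $X$.
Call the result $X_\circledast$ and the embedding $\emb:X\to X_\circledast$.
For $D\subseteq X$, let $\emb_D$ send $D$ to $\circledast$ and agree with $\emb$ elsewhere.
Our first condition says that all inessential atoms can be erased at once:
\begin{equation}\tag{E}\label{eq:E}
  \emb\cdot x=\emb_{X\setminus\ess x}\cdot x\qquad\text{for all $X$ and $x\in QX$.}
\end{equation}

\begin{lem}\label{lem:ess}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item An atom $a$ is inessential in $x$ iff $\emb\cdot x=\emb_{\{a\}}\cdot x$.
\item If $j$ is injective, then $\ess(j\cdot x)=\img{j}{\ess x}$.
\item Condition~\eqref{eq:E} holds iff $\ess$ satisfies \textsc{map\_cong}. In that case, $\ess(f\cdot x)\subseteq\img{f}{\ess x}$ for all $f$.
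\end{enumerate}
\end{lem}

\begin{proof}
(i) One direction is immediate.
For the other, let $f$ and $g$ agree outside $a$.
Extend $f$ to $h:X_\circledast\to Y$ with $h(\circledast)=g(a)$ in the sort of $a$.
Then $f=h\circ\emb$ and $g=h\circ\emb_{\{a\}}$.

(ii) Atoms outside the image of $j$ are inessential in $j\cdot x$.
Pairs of functions that agree outside $j(a)$ restrict along $j$ to pairs that agree outside $a$, and every pair of the latter kind arises in this way.
So $j(a)$ is inessential in $j\cdot x$ iff $a$ is inessential in $x$.

(iii) Condition~\eqref{eq:E} is an instance of \textsc{map\_cong}.
Conversely, let $f$ and $g$ agree on $\ess x$, and extend them to $f'$ and $g'$ on $X_\circledast$ with equal values at the new atoms.
Then $f'\circ\emb_D=g'\circ\emb_D$ for $D=X\setminus\ess x$, so~\eqref{eq:E} gives $f\cdot x=g\cdot x$.
Finally, if $b\notin\img{f}{\ess x}$, then $\emb\circ f$ and $\emb_{\{b\}}\circ f$ agree on $\ess x$, so $b$ is inessential in $f\cdot x$.
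\end{proof}

\subsection{Exact conditions}\label{sec:exact}

The \emph{pullback} of $f:A\to C$ and $g:B\to C$ is $P=\{(a,b)\mid f(a)=g(b)\}$.
If $P$ is a type, we say that $Q$ \emph{amalgamates} $f$ and $g$ if, for all $x\in QA$ and $y\in QB$,
\begin{equation}\tag{A}\label{eq:A}
  f\cdot x=g\cdot y\implies\exists z\in QP.\ \ \pi_1\cdot z=x\ \land\ \pi_2\cdot z=y.
\end{equation}
Condition~\eqref{eq:A} requires this for all $f$ and $g$ whose pullback is a type.
To express~\eqref{eq:E}, \eqref{eq:A}, and Lemma~\ref{lem:ess}(i) on the underlying type, replace equality of values by $\sim$ and let the values range over those related to themselves.

\begin{thm}[Exact inheritance]\label{thm:exact}
A partial quotient inherits the BNF structure iff it satisfies~\eqref{eq:E} and~\eqref{eq:A}.
Its setter is then necessarily $\ess$.
\end{thm}

\begin{proof}
Let $Q$ be a BNF\@.
An atom $a\notin\atoms_Q x$ is inessential by \textsc{map\_cong}.
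If $a\in\atoms_Q x$, then $\circledast$ lies in $\atoms_Q(\emb_{\{a\}}\cdot x)$ but not in $\atoms_Q(\emb\cdot x)$, so $a$ is essential.
Thus $\atoms_Q=\ess$, and~\eqref{eq:E} follows.
Now let $f\cdot x=g\cdot y$.
Mapping $a\mapsto(a,f(a))$ over $x$ shows that $(x,f\cdot x)$ lies in the lifting of the graph of $f$.
Likewise, $(g\cdot y,y)$ lies in the lifting of the converse graph of $g$.
By \textsc{rel\_comp}, some $w\in Q(A\times B)$ with $\atoms_Q w\subseteq P$ projects to $x$ and $y$.
Applying a retraction onto $P$ to $w$ yields $z$, by \textsc{map\_cong}.

Conversely, assume~\eqref{eq:E} and~\eqref{eq:A}.
Lemma~\ref{lem:ess}(iii) gives \textsc{map\_cong} and one half of \textsc{set\_map}, and~\eqref{eq:bound} gives \textsc{set\_bd}.
For the other half of \textsc{set\_map}, let $f:X\to Y$ and let $b$ be inessential in $f\cdot x$.
Extend $f$ to $f':X_\circledast\to Y_\circledast$ by fixing $\circledast$.
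The value $f'\cdot\emb\cdot x=\emb_{\{b\}}\cdot f\cdot x$ comes from $Y_\circledast\setminus\{b\}$.
Amalgamating $f'$ with the inclusion of this type shows that $\emb\cdot x$ comes from $X_\circledast\setminus f^{-1}(b)$.
By Lemma~\ref{lem:ess}(ii), no atom of $f^{-1}(b)$ is essential in $x$.

For \textsc{rel\_comp}, let $u\in Q(X\times Y)$ and $v\in Q(Y\times Z)$ satisfy $\ess u\subseteq R$, $\ess v\subseteq S$, and $\pi_2\cdot u=\pi_1\cdot v$.
By~\eqref{eq:A}, some $t\in Q(X\times Y\times Z)$ projects to $u$ and $v$.
By \textsc{set\_map}, every $(a,b,c)\in\ess t$ has $(a,b)\in R$ and $(b,c)\in S$.
So the projection of $t$ to $Q(X\times Z)$ witnesses $(\pi_1\cdot u,\pi_2\cdot v)\in\rel_Q(R\bullet S)$.
\end{proof}

\begin{cor}\label{cor:necessary}
The conditions of Theorem~\ref{thm:FLST} are necessary for a total quotient to inherit the BNF structure.
\end{cor}

\begin{proof}
Let $Q$ be a BNF\@.
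If $\ess[x]$ is contained in a type $D\subseteq X$, then $x$ is equivalent to a value with atoms in $D$: apply a retraction onto $D$.
Together with~\eqref{eq:bound}, this proves~(i).
For~(ii), let $(x,z)$ belong to the left-hand side.
By~\eqref{eq:bound} and \textsc{rel\_comp}, $([x],[z])\in\rel_Q(R\bullet S)$.
Apply the first observation to a witness of this fact, with $D=R\bullet S$.
\end{proof}

\begin{exa}
Relate two lists if they have the same elements and each contains a repetition.
The route through a subtype fails for this partial quotient~\cite[Section~3.6]{FLST22}.
Theorem~\ref{thm:exact} applies directly.
The essential atoms of a list are its elements, so~\eqref{eq:E} holds.
To amalgamate $x$ and $y$, list every pair in $P\cap(\atoms x\times\atoms y)$ twice.
\end{exa}

\subsection{Subdistributivity via merges}\label{sec:local}

A functor is \emph{finitary} if every value comes from a finite type.
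For $Q$, this holds if every class has a representative with finitely many atoms, even if $F$ itself is not finitary.
A \emph{merge} is a surjection between finite types that identifies exactly two atoms.
We call their common image its \emph{doubled atom}.
Consider the following conditions.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Merges lose no atoms: $\img{f}{\ess x}\subseteq\ess(f\cdot x)$ for every merge $f$.
\item $Q$ amalgamates any two merges with the same doubled atom.
\item $Q$ amalgamates any two merges with different doubled atoms.
\end{enumerate}

\begin{lem}\label{lem:surj}
A finitary functor amalgamates all pairs of surjections iff it satisfies \textup{(L2)} and \textup{(L3)}.
\end{lem}

\begin{proof}
Assume (L2) and (L3), and let $f:A\to C$ and $g:B\to C$ be surjective with pullback $P$.
For finite types, we use induction on $|P|-|C|$.
The claim is trivial if $f$ or $g$ is bijective, and it is assumed if both are merges.
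Otherwise, by symmetry, $f=f_2\circ f_1$ for non-injective surjections $f_1:A\to A'$ and $f_2:A'\to C$.
Let $P'$ be the pullback of $f_2$ and $g$.
The projection $\pi_1:P'\to A'$ is surjective, and its pullback with $f_1$ is isomorphic to $P$.
Since $|P'|<|P|$ and $|A'|>|C|$, the induction hypothesis applies to both pairs $(f_2,g)$ and $(f_1,\pi_1)$.
Given $x$ and $y$, first amalgamate $f_1\cdot x$ and $y$ to $z'\in QP'$, and then amalgamate $x$ and $z'$.

For arbitrary types, $x$ and $y$ come from finite types $A_0$ and $B_0$.
Enlarge these so that $\img{f}{A_0}=\img{g}{B_0}$, and apply the finite case to the restrictions of $f$ and $g$.
\end{proof}

We obtain the local form of the inheritance theorem.

\begin{thm}[Local inheritance]\label{thm:local}
A finitary partial quotient inherits the BNF structure iff it satisfies \textup{(L1)}, \textup{(L2)}, and \textup{(L3)}.
\end{thm}

\begin{proof}
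Necessity follows from Theorem~\ref{thm:exact}.
For sufficiency, write $x=j\cdot x_0$, where $j$ is the inclusion of a finite type; then $\ess x=\ess x_0$.
If $f$ and $g$ agree on $\ess x$, then $f\circ j$ and $g\circ j$ differ at finitely many atoms, all inessential in $x_0$.
Changing them one at a time gives $f\cdot x=g\cdot x$, so~\eqref{eq:E} holds.
Moreover, $f\circ j$ is a composition of merges and an injection.
By (L1) and Lemma~\ref{lem:ess}, $\ess(f\cdot x)=\img{f}{\ess x}$ for all $f$.

To prove~\eqref{eq:A}, let $f\cdot x=g\cdot y$ and choose a finite type $P_0\subseteq P$.
Set $A_0=\ess x\cup\img{\pi_1}{P_0}$ and $B_0=\ess y\cup\img{\pi_2}{P_0}$.
By \textsc{map\_cong} for retractions, $x$ comes from $A_0$ and $y$ from $B_0$.
Since $\img{f}{\ess x}=\img{g}{\ess y}$, the restrictions of $f$ and $g$ are surjections onto the same type.
Lemma~\ref{lem:surj} amalgamates them, and their pullback is contained in $P$.
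\end{proof}

A set functor weakly preserves kernel pairs iff it weakly preserves pullbacks of surjections (Gumm and Henkel, see~\cite{Gum20}).
Spelling out (L2) and (L3) for terms therefore gives the following.

\begin{cor}\label{cor:gumm}
The free-algebra functor of a variety weakly preserves kernel pairs iff the following hold for all terms $p$ and $q$ and all lists $\bar z$ of further variables.
\begin{enumerate}[label=(\alph*)]
\item If $p(x,x,\bar z)\approx q(x,x,\bar z)$, then some term $s$ satisfies
\[ p(x,y,\bar z)\approx s(x,x,y,y,\bar z),\qquad q(x,y,\bar z)\approx s(x,y,x,y,\bar z). \]
\item If $p(x,x,y,\bar z)\approx q(x,y,y,\bar z)$, then some term $s$ satisfies
\[ p(x,x',y,\bar z)\approx s(x,x',y,y,\bar z),\qquad q(x,y,y',\bar z)\approx s(x,x,y,y',\bar z). \]
\end{enumerate}
\end{cor}

Gumm~\cite{Gum20} found the necessary condition~(b) with $\bar z$ empty and asked whether it can be turned into a concise equivalence.
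The next example shows that~(b) alone is insufficient, even with $\bar z$.

\subsection{Limits of locality}\label{sec:limits}

\begin{exa}[The three conditions are independent]
For a commutative monoid $M$, let $QX$ consist of the finitely supported weight functions $X\to M$, where mapping adds weights.
Condition (L3) always holds: take the weights above one doubled atom from $x$ and those above the other from $y$.
Condition (L2) asks for a $2\times2$ matrix with prescribed row and column sums whose totals agree.
\begin{itemize}
\item
  For $M=\mathbb{Z}/2$, such a matrix exists.
  But two atoms of weight $1$ vanish when merged, so only (L1) fails.
\item
  For $M=\{0,1,2\}$ with addition capped at $2$, condition (L1) holds.
  No matrix has row sums $1,1$ and column sums $2,2$, so only (L2) fails.
\end{itemize}
Both functors are quotients of lists, the second by $xy\approx yx$ and $x^2\approx x^3$.

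Now fix $k\geq3$ and identify $k$-tuples with the same elements.
The quotient consists of the non-empty sets of size at most $k$, and it satisfies (L1).
It satisfies (L2) because two non-empty sets of sizes $i$ and $j$ are the projections of a set of $\max(i,j)$ pairs.
It violates (L3), since amalgamating $\{a,a',c\}\cup D$ and $\{a,c,c'\}\cup D$ with $|D|=k-3$ requires $k+1$ atoms.
All instances with $|C|\leq k-2$ hold, so the size of the types in Theorem~\ref{thm:local} cannot be bounded either.
\end{exa}

\begin{exa}[Finiteness is needed]
On $FX=\tc{bool}\times(\tc{nat}\to X)$, let $(b,s)\sim(b',s')$ iff $s=s'$ and, if $s$ has infinite range, $b=b'$.
The essential atoms of $[b,s]$ form the range of $s$, so~\eqref{eq:E} and \textsc{set\_map} hold.
The quotient amalgamates $f$ and $g$ whenever $f$ has finite fibres.
Indeed, if $f\cdot[b,s]=g\cdot[b',t]$, take $z=[b',\lambda i.\,(s\,i,t\,i)]$.
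Then $\pi_1\cdot z=[b,s]$, because either $s$ has finite range, or $f\circ s$ has infinite range and $b=b'$.
Yet $[\const{True},\const{id}]$ and $[\const{False},\const{id}]$ have the same image in the unit type and cannot be amalgamated.
So this total quotient is not a BNF\@.
\end{exa}

\section{Quotients by Equational Laws}\label{sec:laws}

We now decide the conditions of Section~\ref{sec:theory} for lists modulo algebraic laws.
We write lists as words, with empty word $\varepsilon$ and length $|u|$, and write $f(u)$ for $f\cdot u$.

A \emph{semigroup law} $s\approx t$ is a pair of non-empty words of variables.
A \emph{step} replaces $p\,\sigma(s)\,q$ by $p\,\sigma(t)\,q$ or conversely, where $\sigma$ maps variables to non-empty words and $p,q$ may be empty.
For a set $\Sigma$ of laws, $\approx$ denotes the equivalence generated by its steps; $\varepsilon$ is related only to itself.
A law is \emph{valid} if its sides are equivalent, and two sets of laws are \emph{equivalent} if they generate the same relation.
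\emph{Monoid laws} are defined in the same way, except that $s$, $t$, and the values of $\sigma$ may be empty.

A law is \emph{regular} if both sides have the same variables.
It is \emph{linear-sided} if one side is linear, i.e., repeats no variable; we then write it as $x_1\cdots x_k\approx t$.
It is a \emph{permutation law} if $t$ is a rearrangement of $x_1\cdots x_k$.
Given $l,r\geq0$, the \emph{frame} of a word is the pair of its first $l$ and its last $r$ letters.
For $n\geq\max(1,l,r)$, let $\Phi(l,r,n)$ be the set of all laws whose sides have length at least $n$ and the same frame.

\begin{thm}[Semigroup laws]\label{thm:semigroup}
The quotient of non-empty lists by a set $\Sigma$ of semigroup laws inherits the BNF structure iff $\Sigma$ is equivalent to one of the following.
\begin{enumerate}[label=(\alph*)]
\item A set of regular linear-sided laws.
\item A set $\Phi(l,r,n)$, together with permutation laws that fix the first $l$ and the last $r$ positions and, optionally, one law $x_1\cdots x_n\approx t$ in which $t$ has length $n-1$, has the same frame as $x_1\cdots x_n$, and contains only variables of that frame.
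\end{enumerate}
\end{thm}

The criterion of~\cite[Theorem~3.21]{FLST22} asks for a rewrite relation that factors through projections and is confluent.
The laws in~(a), oriented away from their linear side, always factor through projections.
So for such laws the confluence hypothesis can be dropped.
This is special to lists.
For a datatype with constructors $U$, $B_1$, $B_2$ and the equations $U\,a\approx B_1\,a\,a$ and $U\,a\approx B_2\,a\,a$, the values $B_1\,a\,b$ and $B_2\,a\,b$ with $a\neq b$ agree over the unit type but cannot be amalgamated.

\subsection{Amalgamation of words}

Call a set $\Sigma$ of regular semigroup laws \emph{admissible} if all its laws are linear-sided (\emph{first kind}) or it contains $x\approx x^{k+1}$ for some $k\geq1$ (\emph{second kind}).
We discard laws with identical sides.
The core of the classification is the following statement.

\begin{prop}\label{prop:words}
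Let $\Sigma$ be admissible and let $f(u)\approx g(v)$.
Then some word $w$ over the pullback of $f$ and $g$ satisfies $\pi_1(w)\approx u$ and $\pi_2(w)\approx v$.
\end{prop}

For the first kind, let $n$ be the least $k$ such that $\Sigma$ contains a non-permutation law $x_1\cdots x_k\approx t$, or $\infty$ if there is none.
Regularity gives $|t|>k$ for such a law.
For the second kind, let $n=1$.
A word is \emph{long} if its length is at least $n$, and \emph{short} otherwise.
Only permutation laws apply to short words, so $\approx$ preserves both properties.

Call $\Sigma$ \emph{left-rigid} if every law has the form $xs\approx xt$ with $x$ occurring in neither $s$ nor $t$, and define \emph{right-rigid} dually.
Call $\Sigma$ \emph{flexible} if it is admissible, $n<\infty$, and it is neither left- nor right-rigid.
We first show that long words then behave like elements of groups.

\begin{lem}\label{lem:group}
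If $\Sigma$ is flexible, there is an $N\geq1$ such that, for every long word $u$ and every possibly empty word $y$ over $\atoms u$,
\begin{enumerate}[label=(\roman*)]
\item $u^{N+1}\approx u$,
\item $uyy'\approx u$ for some word $y'$ over $\atoms u$, and
\item $(uyu)^N\approx u^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a law $x_1\cdots x_n\approx t$ with $|t|>n$.
It implies $x^n\approx x^{|t|}$, so $x^N\approx x^{2N}$ is valid for some $N\geq1$.

(i) Work in the semigroup $S$ of non-empty words modulo $\approx$.
Call $z\in S$ a \emph{group element} if $z=z^{j+1}$ for some $j\geq1$; then $z=z^{jN+1}=z^{N+1}$.
For the second kind, every element is a group element.
So let $\Sigma$ be of the first kind, and let $e\in S$ be idempotent.

Every $z\in eSe$ is a group element: in the fixed law, substitute $z$ for a variable repeated in $t$ and $e$ for the others.
Next, since $\Sigma$ is not left-rigid, it contains a law $x_1\cdots x_k\approx t'$ in which $x_1$ occurs in $t'$ after the first position.
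For $z\in S$, substitute $ze$ for $x_1$ and $e$ for the other variables.
We get either $ze=(ze)^j$ with $j\geq2$, or $ze=e(ze)^j\in eSe$.
So all elements of $Se$ are group elements, and dually so are those of $eS$.

We claim that every long word has an idempotent factor in $S$.
It suffices to treat $s=x_1\cdots x_n$, of which every long word is an instance.
Let $\xi$ send $x_i$ to the $i$th letter of $t$.
Then $s\approx\xi(s)z$ with $z$ non-empty, and hence $\xi^i(s)\approx\xi^{i+1}(s)\,\xi^i(z)$ for all $i$.
As $\xi$ acts on a finite set, $\xi^i=\xi^j$ for some $i<j$.
Thus $s\approx\xi^i(s)z_1$ and $\xi^i(s)\approx\xi^i(s)z_2$ with $z_2$ non-empty.
So $s\approx\xi^i(s)z_2^Nz_1$, which proves the claim.

Now write $u=peq$ in $S$ with $e$ idempotent.
Since $eq$ is a group element, $eq=eqh$ for the idempotent $h=(eq)^N$.
Therefore $u=uh\in Sh$ is a group element.

(ii) Let $u=paq$ for a letter $a$, and put $z=aqu$.
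By~(i), $u^2=pz\approx pz^{N+1}=u^2z^N$.
Multiplying by $u^{N-1}$ gives $u\approx uz^N$, and $z$ begins with $a$.
This settles $y=a$.
For $y=y_1a$, apply this case to $uy_1$ and use induction on $|y|$.

(iii) Put $h=(uyu)^N$.
By~(ii), $u^N\approx hy'$ for some $y'$.
Using~(i), we obtain $h\approx hu^N\approx hhy'\approx hy'\approx u^N$.
\end{proof}

For long words with the same letters, write $u\RR u'$ if $uy\approx u'$ for some possibly empty word $y$.
By Lemma~\ref{lem:group}(ii), this is an equivalence relation, and appending letters of $u$ to $u$ does not change its class.
The next lemma amalgamates words up to $\RR$.

\begin{lem}\label{lem:onesided}
Let $\Sigma$ be flexible, and let $u$ and $v$ be long words with $\atoms u=A$ and $\atoms v=B$.
Let $f:A\to C$ and $g:B\to C$ be surjections with pullback $P$ and $f(u)\approx g(v)$.
Assume Proposition~\ref{prop:words} for all admissible sets and all instances in which $f(u)$ has fewer than $|C|$ distinct letters.
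Then some word $w$ over $P$ satisfies $\pi_1(w)\RR u$ and $\pi_2(w)\RR v$.
\end{lem}

\begin{proof}
Let $m\leq n$ be the largest number such that the two sides of every law begin with the same $m$ letters.
Steps preserve the first $m$ letters, so the first $m$ letters of $u$ and $v$ can be zipped to a word $w_0$ over $P$.
Let $\omega$ be a long word that contains every pair of $P$.
For the first kind, the maximality of $m$ provides a law
\begin{equation}\label{eq:pump}
  x_1\cdots x_k\approx x_1\cdots x_m\,x_j\,t_1\qquad\text{with }j\neq m+1 .
\end{equation}
For the second kind, $m\leq1$, and if $m=1$, then $x\approx x^{k+1}$ has the form~\eqref{eq:pump} with $j=1$.
Call $\Sigma$ \emph{ordered} if, in every law, the variables make their first appearances in the same order on both sides.

\medskip\noindent\emph{Case 1: $\Sigma$ is not ordered.}
We show that long words with letter set $A$ and the same first $m$ letters are $\RR$-related.
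The same then holds for $B$, and $w=w_0\omega$ is as required.

Some law has the form $s\,x\,s'\approx t\,x'\,t'$, where $s$ and $t$ have the same variables and $x\neq x'$ are not among them.
For the first kind, we take the left side to be the linear one.
Let $\sigma$ map the variables of $s$ to words over $A$, and let $z,z'$ be long words with letter set $A$.
Substituting $z$ for $x$ and $z'$ for $x'$ gives $\sigma(s)z\RR\sigma(t)z'$.
Since $z$ and $z'$ are independent and appending letters is harmless,
\begin{quote}
$(\dagger)$\quad long words with letter set $A$ that begin with the same instance of $s$ are $\RR$-related.
\end{quote}
Suppose that $\Sigma$ is of the second kind.
If $m=0$, we can choose the law so that $s$ is empty.
If $m=1$, every word beginning with $a$ is equivalent to one beginning with the instance $a^{|s|}$ of $s$.
Either way, $(\dagger)$ applies.

Suppose that $\Sigma$ is of the first kind.
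If $j>m+1$ in~\eqref{eq:pump}, we can choose $s=x_1\cdots x_m$ and apply~$(\dagger)$.
Otherwise $j\leq m$.
For $i=m,m+1,\dots$ in turn, apply~\eqref{eq:pump} to the $k$ letters starting at position $i-m+1$, first appending letters if the word is too short.
This keeps the first $i$ letters and makes letter $i+1$ a copy of letter $i-m+j$.
So every word is $\RR$-related to one whose first $|s|$ letters are determined by its first $m$.
These $|s|$ letters form an instance of the linear word $s$, and $(\dagger)$ applies again.

\medskip\noindent\emph{Case 2: $\Sigma$ is ordered.}
Then $m\geq1$, and~\eqref{eq:pump} holds with $j\leq m$.
Extend $\Sigma$ to $\Sigma_0$ as follows.
For every law $s\,x\,s'\approx t\,x\,t'$ of $\Sigma$ in which the displayed occurrences of $x$ are the first ones, add $s\approx t$ unless $s=t$.
The new laws are regular, and prefixes of linear words are linear, so $\Sigma_0$ is admissible.
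Its equivalence $\approx_0$ has three properties.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item
  \emph{If $ycz\approx y'cz'$ and the letter $c$ occurs in neither $y$ nor $y'$, then $y\approx_0y'$.}

  It suffices to consider one step.
  If the first $c$ lies before the rewritten factor, then $y=y'$.
  If it lies after it, then $y\approx y'$.
  Otherwise, let $x$ be the first variable of the law whose value under $\sigma$ contains $c$; it is the same on both sides.
  Then $y=p\,\sigma(s)\,q$ and $y'=p\,\sigma(t)\,q$ for some $p$ and $q$, where $s$ and $t$ precede the first $x$.
\item
  \emph{If $y\approx_0y'$ and $z$ is a long word that contains all letters of $y$, then $yz\RR y'z$.}

  It suffices to consider one step with a new law, say $y=p\,\sigma(s)\,q$ and $y'=p\,\sigma(t)\,q$.
  Extend $\sigma$ by $x\mapsto qz$ and send the remaining variables to $z$.
  The original law gives $yz\,\sigma(s')\approx y'z\,\sigma(t')$.
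\item
  \emph{If $|y|\geq m$ and $y_1$ is a word over $\atoms y$, then $yy_1y_2\approx_0y$ for some $y_2$ over $\atoms y$.}

  By~\eqref{eq:pump}, $\Sigma_0$ contains a law $x_1\cdots x_m\approx x_1\cdots x_m\,t_2$ with $t_2$ non-empty.
  Iterating it shows that $y$ is $\approx_0$-equivalent to a long word, to which Lemma~\ref{lem:group}(ii) applies.
\end{enumerate}

We next find factorizations $u=u'u''$ and $v=v'v''$ and a word $w_1$ over $P$ such that
\[
  \pi_1(w_1)\approx_0u',\qquad\pi_2(w_1)\approx_0v',\qquad|v'|\geq m,\qquad\atoms g(v')=C.
\]
If the first $m$ letters of $f(u)$ exhaust $C$, take the prefixes of length $m$ and $w_1=w_0$.
Otherwise, let $c$ be the letter that makes its first appearance last in $f(u)$.
It is not among the first $m$ letters of $f(u)$ or $g(v)$.
Let $u'=u_0a$ and $v'=v_0b$ be the shortest prefixes whose images contain $c$.
By (P1), $f(u_0)\approx_0g(v_0)$, and these words have the letter set $C\setminus\{c\}$.
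The assumption of the lemma, applied to $\Sigma_0$, amalgamates $u_0$ and $v_0$.
Appending $(a,b)$ gives $w_1$.

Since $g$ maps $\atoms v'$ onto $C$, there is a word $w_2$ over $P$ such that $\pi_1(w_2)=u''$ and $\pi_2(w_2)$ is a word over $\atoms v'$.
By (P3), $v'\,\pi_2(w_2)\,y\approx_0v'$ for some $y$.
Choose $w_3$ over $P$ with $\pi_2(w_3)=yv''$.
Then
\[
  \pi_1(w_1w_2w_3)\approx_0u\,\pi_1(w_3)\qquad\text{and}\qquad\pi_2(w_1w_2w_3)\approx_0v.
\]
By (P2), $w=w_1w_2w_3\omega$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
We use lexicographic induction on $(|\atoms f(u)|,|u|)$, for all admissible sets simultaneously.
By regularity, we may restrict $f$ and $g$ to surjections from $A=\atoms u$ and $B=\atoms v$ onto $C=\atoms f(u)$.
Let $P$ be their pullback.

If $u$ is short, only permutation steps lead from $f(u)$ to $g(v)$.
Their sides are linear, so they can be replayed on $u$.
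This gives $u'\approx u$ with $f(u')=g(v)$, and we zip $u'$ and $v$.
From now on, $u$ and $v$ are long.

If $\Sigma$ is left-rigid, replace every law $xs\approx xt$ by $s\approx t$.
The resulting set is admissible; call its equivalence $\approx'$.
For letters $a$ and $b$, we have $ay\approx bz$ iff $a=b$ and $y\approx'z$.
Indeed, a step on $ay$ keeps $a$ and is a stripped step on $y$, and in a stripped step on $y$ the non-empty word preceding the rewritten factor can serve as the value of $x$.
So we pair the first letters of $u$ and $v$ and apply the induction hypothesis to the tails.
The right-rigid case is dual.

It remains to treat flexible $\Sigma$.
Lemma~\ref{lem:onesided} yields a word $w_R$ whose projections are equivalent to words beginning with $u$ and $v$.
Reversing all words and laws yields a word $w_L$ whose projections are equivalent to words ending with $u$ and $v$.
By Lemma~\ref{lem:group}(iii), $d=(w_Rw_L)^N$ satisfies $\pi_1(d)\approx u^N$ and $\pi_2(d)\approx v^N$.
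Choose sections $\phi:C\to A$ and $\psi:C\to B$ of $f$ and $g$, and form the following words over $P$:
\[
  \bar u=\const{zip}(u,\ \psi f(u)),\qquad
  \bar c=\const{zip}(\phi f(u),\ \psi f(u)),\qquad
  \bar v=\const{zip}(\phi g(v),\ v).
\]
Put $w=(d\bar ud)\,(d\bar cd)^{N-1}\,(d\bar vd)$.
Since $\phi f(u)\approx\phi g(v)$, Lemma~\ref{lem:group} gives
\[
  \pi_1(w)\approx u\,\bigl(u^N\phi f(u)\,u^N\bigr)^N\approx u,\qquad
  \pi_2(w)\approx\bigl(v^N\psi f(u)\,v^N\bigr)^N\,v\approx v.\qedhere
\]
\end{proof}

\subsection{Semigroup laws}

The necessity proofs start from the following form of the domination property of Ad\'amek et al.~\cite{AGT10}.
It holds for semigroup and monoid laws alike.

\begin{lem}\label{lem:linear}
If the quotient inherits the BNF structure, then every valid law $s\approx t$ follows from two valid laws $x_1\cdots x_{|s|}\approx w_1$ and $x_1\cdots x_{|t|}\approx w_2$ with $|w_1|=|w_2|$.
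\end{lem}

\begin{proof}
Let $f$ and $g$ send $x_i$ to the $i$th letter of $s$ and $t$, respectively, and let both fix an extra atom $\circledast$, so that their pullback is non-empty.
Amalgamate the two linear words to $w$ and put $w_i=\pi_i(w)$.
The two laws imply $s\approx f(w_1)=g(w_2)\approx t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
\emph{Sufficiency.}
Under regular laws, the essential atoms of a word are its letters, so~\eqref{eq:E} holds.
Case~(a) thus follows from Proposition~\ref{prop:words} and Theorem~\ref{thm:exact}.

In case~(b), call a word long if its length is at least $n$, and short otherwise.
Steps preserve frames, so long words are equivalent iff their frames agree.
A step between a long word $u$ and a short word must use the optional law, and the short word is then $t$ instantiated with the frame of $u$.
Hence short words are equivalent only if permutation steps connect them.
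The quotient is therefore the sum of the short words modulo permutation laws and, if the optional law is absent, the functor $X^{l+r}$.
Both summands satisfy~\eqref{eq:E} and~\eqref{eq:A}, the first by Proposition~\ref{prop:words}, and so does their sum.

\medskip\noindent\emph{Necessity.}
Let the quotient inherit the BNF structure.
If $\Sigma$ is regular, then all valid laws are regular and Lemma~\ref{lem:linear} gives~(a).
Assume that $\Sigma$ is not regular.

Let $n$ be the least length of a linear word that is equivalent to a word other than its rearrangements.
It exists by Lemma~\ref{lem:linear}.
Define long and short with respect to $n$.
By the same lemma, equivalent short words are connected by valid permutation laws, and in particular have the same length.
The word $x_1\cdots x_n$ is equivalent to a longer word.
Otherwise it is equivalent to a word that omits some $x_i$, and substituting $x_ix_i$ for $x_i$ gives a longer word after all.
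So every long word is equivalent to words of arbitrarily large length.

A variable that occurs on only one side of a law is inessential there.
By \textsc{set\_map}, some linear word has an inessential letter.
Let $l$ and $r$ be the least numbers of letters that precede, respectively follow, an inessential letter in a linear word.
If such a letter has $i$ letters before it and $j$ after it, then any non-empty factor with at least $i$ letters before it and $j$ after it may be replaced by any non-empty word.
Use this once with $i=l$ and once with $j=r$.
It follows that, for some $K>l+r$, words of length at least $K$ with the same frame are equivalent.
By the minimality of $l$ and $r$ and by \textsc{set\_map}, the essential letters of such a word are exactly those of its frame.

Let $x_1\cdots x_k\approx w$ be valid with distinct sides.
Append a linear word $z$ of $K+l+r$ fresh letters to both sides, and prepend $l-h$ further fresh letters, where $1\leq h\leq l$.
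Comparing essential letters shows that the first $h$ letters of $x_1\cdots x_kz$ and of $wz$ form the same set.
As the former word is linear, their first $l$ letters coincide.
So both sides of the law have length at least $l$ and the same first $l$ letters.
The dual statement holds for $r$.
Thus $n\geq\max(1,l,r)$, and by Lemma~\ref{lem:linear} equivalence preserves frames.
Consequently, $\Phi(l,r,n)$ is valid, and it contains every valid law with two long sides.
If no long word is equivalent to a short one, we have~(b) without the optional law.

Otherwise, Lemma~\ref{lem:linear} gives a valid law $x_1\cdots x_k\approx w$ with $|w|<n\leq k$.
Since $w$ contains the $\min(k,l+r)$ frame letters, $l+r<n$.
So some word of length $k$ has the frame of $x_1\cdots x_n$, and $x_1\cdots x_n\approx t$ is valid for some $t$ of length $|w|$.
If $|t|<n-1$, the same argument applied to $x_1\cdots x_nx\approx tx$ would make $x_1\cdots x_n$ equivalent to short words of two different lengths.
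Hence $|t|=n-1$.
All letters of a short linear word are essential.
By \textsc{set\_map}, so are all letters of $t$, which therefore belong to the frame.
This law makes every long word equivalent to a short one, so together with the valid permutation laws it generates all remaining equivalences.
\end{proof}

\subsection{Monoid laws}

For monoid laws, the classification needs no search for an equivalent presentation.
Let $|s|_x$ count the occurrences of $x$ in $s$.
A law $s\approx t$ is \emph{balanced} if $|s|_x=|t|_x$ for all $x$.

\begin{thm}[Monoid laws]\label{thm:monoid}
The quotient of lists by a set $\Sigma$ of monoid laws inherits the BNF structure iff one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every law has identical sides.
\item Every law is balanced, and in some law two variables occur exactly once on each side and in opposite orders.
\item Every law is regular, and in some law a variable occurs once on one side and more than once on the other.
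\item Some law is not regular, and the numbers $|s|_x-|t|_x$, for all laws $s\approx t$ and variables $x$, have greatest common divisor $1$.
\end{enumerate}
In particular, inheritance is decidable in polynomial time for finite $\Sigma$.
\end{thm}

In cases (i), (ii), and~(iv), the quotient is the type of lists, the type of multisets, and the unit type, respectively.

\begin{proof}
Suppose that $\Sigma$ is regular.
Then it generates the same relation as the semigroup laws obtained from it by deleting variables in all possible ways.
In case~(iii), these include some $x\approx x^{k+1}$ and are admissible.
In cases~(i) and~(ii), they are equivalent to $\emptyset$ and $\{xy\approx yx\}$.
So Proposition~\ref{prop:words} and Theorem~\ref{thm:exact} apply.

Conversely, let the quotient inherit the BNF structure.
If some valid linear-sided law is not a permutation law, deleting all variables but one shows that some $x\approx x^{k+1}$ with $k\geq1$ is valid.
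A step that changes the one-letter word $x$ must use a law as in~(iii).
Otherwise, all valid laws follow from permutation laws by Lemma~\ref{lem:linear} and are balanced.
Then either (i) holds, or deleting variables shows that $xy\approx yx$ is valid.
A step that changes $xy$ must use a law as in~(ii).

Now suppose that $\Sigma$ is not regular, and let $d$ be the divisor in~(iv).
Deleting variables gives $x^k\approx\varepsilon$ for some $k\geq1$, and then $x^d\approx\varepsilon$.
Since $\mathbb{Z}/d$ satisfies $\Sigma$, all lists are identified iff $d=1$.
In that case the quotient is the unit type, which is a BNF\@.
Conversely, $x$ is inessential in $x^k$, so \textsc{set\_map} makes $x_1$ inessential in $x_1\cdots x_k$.
Thus $x_1x_2\cdots x_k\approx x'x_2\cdots x_k$, and deleting all variables except $x_1$ gives $x_1\approx\varepsilon$.
\end{proof}

\subsection{Arbitrary datatypes}

A \emph{finite presentation} consists of finitely many datatypes over a type $\alpha$ of atoms, whose constructors take atoms and values of these datatypes as arguments, together with finitely many equations between constructor terms.
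One of the datatypes is the BNF $F$, and $\sim$ is the congruence generated by the equations.

\begin{thm}\label{thm:pi2}
Deciding whether a finite presentation yields a quotient that inherits the BNF structure is $\Pi^0_2$-complete.
Hardness holds even if every value of $F$ has exactly two atom positions and $\sim$ preserves the setter.
\end{thm}

\begin{proof}
The quotient is finitary, and $\sim$ is semi-decidable on finite types, uniformly in the presentation.
Every instance of (L2) and (L3) is an implication between semi-decidable statements.
By Lemma~\ref{lem:ess}(i), so is the contrapositive of every instance of (L1).
Theorem~\ref{thm:local} therefore gives the upper bound.

For hardness, we reduce from the $\Pi^0_2$-complete problem of whether a deterministic register machine halts on all inputs~\cite{Rog67}.
Let $\tc{nat}$ have the constructors $0$ and $\const{S}$.
Let $\tc{conf}$ have a constant $\const{Halt}$ and one constructor per state, with one $\tc{nat}$ argument per register.
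Write each instruction as equations.
With two registers, an increment becomes $q(x,y)\approx q'(\const{S}\,x,y)$, a test and decrement becomes $q(0,y)\approx q'(0,y)$ and $q(\const{S}\,x,y)\approx q''(x,y)$, and stopping becomes $q(x,y)\approx\const{Halt}$.
Let $\equiv$ be the resulting equivalence on $\tc{conf}$.
By determinism, halting is invariant under steps in both directions, so $c\equiv\const{Halt}$ iff the machine halts from $c$.
Finally, let $\alpha\,F$ have the single constructor $C$ with arguments $\tc{conf}$, $\alpha$, $\alpha$.
For the initial state $q_0$, add the equation
\[
  C(q_0(x,0,\dots,0),a,a)\approx C(\const{Halt},a,a).
\]

If the machine halts on all inputs, this equation is redundant, and the quotient is the BNF $(\tc{conf}/{\equiv})\times\alpha\times\alpha$.
Otherwise, let $c$ be an initial configuration from which it diverges, and let $a\neq b$.
The values $C(c,a,b)$ and $C(\const{Halt},a,b)$ have equivalent images in the unit type.
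The last equation applies to neither of their classes, so an amalgam would contain a configuration $c'$ with $c\equiv c'\equiv\const{Halt}$.
Thus~\eqref{eq:A} fails.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is that of F\"urer et al.~\cite{FLST22}.
We took from it the problem and the use of an extra atom to avoid empty sets.
Their subdistributivity condition quantifies over arbitrary relations, and their list examples are treated one at a time.
Their cyclic lists are not presented by monoid laws, so they fall under Theorem~\ref{thm:local} but not under Theorem~\ref{thm:monoid}.

\subsection{Functors on the category of sets}

The ingredients of Theorem~\ref{thm:exact} are known for functors on all sets.
Relation lifting preserves composition iff the functor weakly preserves pullbacks~\cite{Trn77}.
Gumm~\cite{Gum05} relates natural setters to the preservation of preimages and wide intersections.
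Theorem~\ref{thm:exact} puts these facts into a form that applies to partial equivalence relations and to non-empty types.

Gumm and Schr\"oder~\cite{GS05} split weak pullback preservation into conditions on kernel pairs and preimages.
Ad\'amek et al.~\cite{AGT10} characterize it by dominated presentations, and Szawiel and Zawadowski~\cite{SZ12} give a condition on surjections of finite sets for a class of finitary functors.
None of these criteria is confined to single merges.
For monoid-valued functors, the reduction to $2\times2$ matrices is due to Gumm and Schr\"oder~\cite{GS01}; Theorem~\ref{thm:local} extends it to all finitary quotients.

\subsection{Free algebras}

Weak preservation of kernel pairs is known for Mal'cev varieties~\cite{Gum20} and for varieties of lattice-ordered algebras~\cite{GF21}.
Boja\'nczyk et al.~\cite{BKS22} examine many individual monads and note that lists modulo $x^2\approx x^3$ do not preserve weak pullbacks.
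We are not aware of an earlier classification for semigroups or monoids.
Boja\'nczyk et al.~\cite{BSZ12} prove the undecidability of a related property, rigidity of linear-regular theories.

Our proof of Proposition~\ref{prop:words} draws on several established ideas.
The closing three-factor word adapts Gumm's argument for Mal'cev varieties~\cite{Gum20}.
Cutting a word before its last new letter goes back to Green and Rees~\cite{GR52}, and passing to the laws satisfied by such prefixes is central to Pol\'ak's work on completely regular varieties~\cite{Pol85}.
Lemma~\ref{lem:group}(i) belongs to the theory of varieties of finite degree~\cite{SS81,Tis90}, and parts~(ii) and~(iii) are instances of Clifford's structure theory~\cite{Cli41}.
We included direct proofs to keep the argument self-contained.

\section{Conclusion}

We have characterized the partial quotients that inherit the BNF structure and reduced the finitary case to three tests on merges.
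For lists modulo semigroup or monoid laws, we have determined all cases in which the tests succeed.
For general finite presentations, the $\Pi^0_2$ upper bound that the tests provide is optimal.

Our proofs have not been mechanized.
Extending \texttt{lift\_bnf} with Theorems~\ref{thm:exact} and~\ref{thm:local} is a natural next step.
We also leave open whether it is decidable if a finite set of regular semigroup laws is equivalent to a linear-sided one.

\end{document}
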